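\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Exact $A_1$ estimates]{Exact $A_1$ estimates for the Beurling--Ahlfors operator on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ be the generalized Beurling--Ahlfors transform on $\R^n$ and let $1<p<\infty$. We prove that, for every $A_1$ weight $w$, the norms of $\cS$ on $L^p(w)$ and on $L^p(w^{1-p})$ are at most $p^*[w]_G-1$. Here $p^*=\max\{p,p/(p-1)\}$, and $[w]_G$ is the $A_1$ characteristic computed with Green function averages. In every dimension and for every value of the characteristic, the first bound is attained when $p\ge2$ and the second when $p\le2$. The case $w=1$ is the Iwaniec--Martin conjecture. We also obtain dimension-free estimates for all $A_p$ weights, and a two-weight estimate for arbitrary weights.
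\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Common notation}
\begin{tabular}{ll}
$p,q$& conjugate exponents in $(1,\infty)$, and $p^*=\max\{p,q\}$;\\
$\Lambda$, $\Lambda_k$& the complex exterior algebra of $\R^n$, $n\ge2$, and its part of degree $k$;\\
$|\cdot|$& the Euclidean norm, or the measure of a set;\\
$B_t$& the ball of radius $t$ centered at the origin;\\
$\langle f\rangle_A$& the Lebesgue average of $f$ over $A$;\\
$M$& the centered Hardy--Littlewood maximal operator;\\
weight& a measurable function which is positive and finite a.e.;\\
test form& a bounded measurable $f:\R^n\to\Lambda$ with compact support;\\
$\norm{f}_{L^p(w)}$& $(\int_{\R^n}|f|^pw\,dx)^{1/p}$.
\end{tabular}

\section{Introduction}\label{s1}

How integrable the gradient of a weak solution of an elliptic equation must be is often decided by the numerical value of the norm of a singular integral. The model case is the planar Beurling--Ahlfors transform $\mathcal T$, defined by $\mathcal T\partial_{\bar z}=\partial_z$. T.~Iwaniec \cite{Iw} conjectured in 1982 that
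$$
\norm{\mathcal T}_{L^p(\C)\to L^p(\C)}=p^*-1,
$$
the lower bound being due to Lehto \cite{Le}. For a long time the best estimates came from Burkholder's martingale inequalities \cite{Bu}. Nazarov and Volberg \cite{NV} lost a factor of $2$, and Ba\~nuelos and Janakiraman \cite{BJ} a factor of $1.575$. In 2026, after work of Guerra \cite{Gu} on real-valued functions, the conjecture was proved by Agazzi et al.\ \cite{Ag}.

The counterpart of $\mathcal T$ on $\R^n$ is an operator $\cS$ on differential forms. Iwaniec and Martin \cite{IM} used it to study quasiregular mappings, and conjectured that one can take $C(n)=1$ in
\begin{equation}\label{e1}
\norm{\cS}_{L^p(\R^n;\Lambda)\to L^p(\R^n;\Lambda)}\le C(n)(p^*-1).
\end{equation}
Ba\~nuelos and Lindeman \cite{BL} obtained $C(n)=\frac43n+O(1)$. Petermichl, Slavin and Wick \cite{PSW} lowered this to $n$, and Hyt\"onen \cite{Hy} to $\frac n2+1$. The authors of \cite{Ag} announce that their proof extends to forms, so we regard \eqref{e1} with $C(n)=1$ as known.

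The paper \cite{PSW} also raises the question of weighted estimates for $\cS$. In the plane, the optimal power of the $A_p$ characteristic was found by Petermichl and Volberg \cite{PV}. For $A_1$ weights and any Calder\'on--Zygmund operator, Lerner, Ombrosi and P\'erez \cite{LOP} proved the bound $c\,pq\,[w]_{A_1}$, where $c$ depends on the operator and the dimension. Dimension-free weighted bounds for the Riesz vector are in \cite{DPW}. All these results leave a multiplicative constant undetermined, and none of them gives $p^*-1$ when $w=1$.

In this paper we determine the constant. We show that
\begin{equation}\label{e2}
\norm{\cS f}_{L^p(w)}\le\big(p^*[w]_G-1\big)\norm{f}_{L^p(w)}
\end{equation}
for all $n$, all $1<p<\infty$ and all $w\in A_1$. The quantity $[w]_G$ is the $A_1$ characteristic in which averages over balls are replaced by averages against Green functions. It is comparable to the usual characteristic in each dimension, and $[1]_G=1$. For $p\ge2$, the constant in \eqref{e2} is attained for every value of $[w]_G$. For $p\le2$ the same is true of the dual estimate on $L^p(w^{1-p})$.

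The proof uses the obstacle problem, also known as partial balayage \cite{GS}. Its use in place of the Calder\'on--Zygmund decomposition is taken from Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{SS}, and \cite{BS} for second order Riesz transforms. The proof in \cite{Ag} rests on a related projection. In those works the decomposition is determined by the function being transformed. Here we solve the obstacle problem for a power of the \emph{weight}. The solution yields a \emph{linear} map $f\mapsto\tilde f$ which changes neither $f$ nor $\cS f$ outside a level set of the maximal function of that power. We apply the unweighted inequality for Burkholder's function to $\tilde f$ and integrate over the levels. A sharp reverse H\"older inequality then gives \eqref{e2}.

Section~\ref{s2} contains the definitions and the statements. In Section~\ref{s3} we derive all the estimates from one truncation theorem, and construct the extremal weights. The truncation theorem is proved in Section~\ref{s4}. Section~\ref{s5} lists what remains open.

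\section{Basic objects and main results}\label{s2}

\subsection{Basic definitions}
For $\xi\in\R^n$ let $E_\xi\omega=\xi\wedge\omega$. The generalized Beurling--Ahlfors operator $\cS=(\mathrm d\delta-\delta\mathrm d)\Delta^{-1}$ is the Fourier multiplier with symbol $|\xi|^{-2}\sigma(\xi)$, where
$$
\sigma(\xi):=E_\xi^*E_\xi-E_\xi E_\xi^*=\sum_{i,j}\sigma_{ij}\xi_i\xi_j .
$$
It preserves degrees, and $\cS_k$ is its restriction to $k$-forms. As a Calder\'on--Zygmund operator, it is bounded on every $L^p$. The identities $E_\xi^2=0$ and $E_\xi^*E_\xi+E_\xi E_\xi^*=|\xi|^2$ give $\sigma(\xi)^2=|\xi|^4$. We use two further properties.
\begin{itemize}
\item[(S1)] $\cS$ is self-adjoint on $L^2$ and $\cS^2=\mathrm{Id}$. In particular, it is an isometry.
\item[(S2)] If $u\in W^{2,2}(\R^n;\Lambda)$, then $\cS\Delta u=\sum\sigma_{ij}\partial_i\partial_ju$. Hence $\Delta u$ and $\cS\Delta u$ vanish a.e.\ on $\{u=0\}$.
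\end{itemize}

Let $\norm{\cS}_{p,w}$ be the least $C$ such that $\norm{\cS f}_{L^p(w)}\le C\norm{f}_{L^p(w)}$ for all test forms $f$. We use duality in the following form. Let $w,W$ be weights, and let $F_j$ be increasing sets which exhaust $\R^n$ up to a null set. Suppose that
$$
\norm{\cS g}_{L^q(W^{1-q})}\le C\norm{g}_{L^q(w^{1-q})}
$$
for every test form $g$ vanishing outside some $F_j$. Then $\norm{\cS f}_{L^p(w)}\le C\norm{f}_{L^p(W)}$ for every test form $f$. To see this, pair $\cS f$ with $g=w|\cS f|^{p-2}\cS f$, cut off to a bounded subset of $F_j$ on which $w$ and $\cS f$ are bounded, and use (S1). In particular,
\begin{equation}\label{dual}
\norm{\cS}_{p,w}=\norm{\cS}_{q,w^{1-q}},
\end{equation}
and likewise for each $\cS_k$.

Throughout, $D$ denotes a bounded domain with smooth boundary, $G_D\ge0$ its Green function, and $\omega_D^x$ its harmonic measure. For $\rho\in W^{2,s}_{\rm loc}$ with $s>n$, and $x\in D$,
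\begin{equation}\label{green}
-\int_DG_D(x,y)\Delta\rho(y)\,dy=\rho(x)-\int_{\partial D}\rho\,d\omega_D^x .
\end{equation}
For a locally bounded weight $w$ and $v\ge0$, define the \emph{Green maximal function}
$$
\cM_wv(x):=\sup_{D\ni x}\frac{\int_DG_D(x,y)\,v(y)w(y)\,dy}{\int_DG_D(x,y)\,w(y)\,dy}.
$$
It is lower semicontinuous, and small balls show that $v\le\cM_wv$ a.e. Let $[v]_{G,w}$ be the least $Q$ such that $\cM_wv\le Qv$ a.e. When $w=1$ we write $\cM v$ and $[v]_G$.

Recall that $v\in A_1$ if $Mv\le Cv$ a.e. By Lemma~\ref{compare} below, $\cM$ and $M$ are pointwise comparable. Thus $[v]_G<\infty$ if and only if $v\in A_1$.

We also need radial potentials. Let $g$ be a bounded radial function on $\R^d$ which vanishes outside $B_b$, with $\int g=0$ and $\int_{B_t}g\ge0$ for all $t$. Then
\begin{equation}\label{radial}
P_g(x):=\int_{|x|}^\infty\frac1{|\partial B_t|}\Big(\int_{B_t}g\Big)dt
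\end{equation}
is a nonnegative $C^{1,1}$ function which vanishes for $|x|\ge b$ and satisfies $-\Delta P_g=g$.

\subsection{Statement of main results}
Our main estimate is the following.

\begin{thm}\label{main}
For every $n\ge2$, $1<p<\infty$ and $w\in A_1(\R^n)$,
$$
\norm{\cS}_{p,w}\le p^*[w]_G-1\qquad\text{and}\qquad\norm{\cS}_{p,w^{1-p}}\le p^*[w]_G-1 .
$$
\end{thm}

The constant cannot be lowered for any $n$, $p$ or value of the characteristic.

\begin{thm}\label{sharp}
Let $1\le k\le n-1$ and $Q\ge1$. The weight $w(x)=(x_1^2+x_2^2)^{1/Q-1}$ has $[w]_G=Q$, and
$$
\norm{\cS_k}_{p,w}=p^*Q-1\quad\text{if }p\ge2,\qquad
\norm{\cS_k}_{p,w^{1-p}}=p^*Q-1\quad\text{if }p\le2 .
$$
Moreover, for $1<p<2$,
\begin{equation}\label{low}
\sup_{[w]_G\le Q}\norm{\cS_k}_{p,w}\ge\Big(\frac Q{p-1}\Big)^{1/p}.
\end{equation}
For fixed $Q$, the ratio of this lower bound to $p^*Q-1$ tends to $1$ as $p\to1$.
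\end{thm}

In even dimensions there are radial extremal weights as well.

\begin{cor}\label{even}
If $n$ is even, $0\le a<n$ and $p\ge2$, then $\norm{\cS_{n/2}}_{p,|x|^{-a}}=\dfrac{np}{n-a}-1$.
\end{cor}

This explains the choice of characteristic. Take $a=n-2$. The weight $|x|^{2-n}$ is superharmonic, so it dominates its centered ball averages, its heat extension and its Poisson extension. The three corresponding $A_1$ characteristics equal $1$, while the norm is $np/2-1$. Hence none of them can give a dimension-free estimate.

By the factorization theorem of Jones \cite{Jo}, every $A_p$ weight has the form $vu^{1-p}$ with $u,v\in A_1$. The next result therefore covers the whole class $A_p$. Put
$$
K_p(Q):=\big(1+qp^{q-1}(Q-1)Q^{q-1}\big)^{1/q}.
$$
Then $K_p(1)=1$ and $K_2(Q)=2Q-1$. Also $K_p(Q)\le2Q$, because $p^{1/p}q^{1/q}\le2$.

\begin{thm}\label{Ap}
Let $u,v\in A_1$. Then $Q:=[v]_{G,u^{1-p}}$ is finite, and
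$$
\norm{\cS}_{p,vu^{1-p}}\le K_p(Q)\big(p^*[u]_G-1\big).
$$
\end{thm}

For arbitrary weights we obtain a dimension-free form of the inequality of C\'ordoba and Fefferman \cite{CF}; compare \cite{LOP}. Its constant tends to $p^*-1$ as $r\to\infty$.

\begin{thm}\label{two}
Let $1<r<\infty$ and $r'=r/(r-1)$. Let $w$ be a weight for which $W:=\cM(w^r)^{1/r}$ is finite a.e. Then, for every test form $f$,
$$
\norm{\cS f}_{L^p(w)}\le(p^*-1)\big(r^{1/r}(r')^{1/r'}\big)^{1/p}(r')^{1/q}\,\norm{f}_{L^p(W)} .
$$
\end{thm}

All the upper bounds rest on the following truncation theorem, which is proved in Section~\ref{s4}. The expression $|f|^q\phi^{1-q}$ is read as $0$ where $f=0$.

\begin{thm}\label{trunc}
Let $\phi\ge0$ be bounded with compact support, and let $h$ be locally bounded with $\inf h>0$. Put
$$
\Omega:=\Big\{x:\ \int_DG_D(x,y)\big(\phi(y)-h(y)\big)\,dy>0\ \text{ for some }D\ni x\Big\}.
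$$
\begin{itemize}
\item[(i)] The set $\Omega$ is open and bounded, $\phi\le h$ a.e.\ outside $\Omega$, and $\int_\Omega\phi=\int_\Omega h$.
\item[(ii)] If $x\in D\setminus\Omega$, then $\int_{D\cap\Omega}G_D(x,y)(\phi(y)-h(y))\,dy\le0$.
\item[(iii)] Let $1<q<\infty$, and let $f$ be a test form with $|f|\le N\phi$ for some $N$. There is a test form $\tilde f$ such that $\tilde f=f$ and $\cS\tilde f=\cS f$ a.e.\ outside $\Omega$, and
$$
\int_E|\tilde f|^qh^{1-q}\le\int_E|f|^q\phi^{1-q}
$$
for every measurable $E$ containing $\Omega$ up to a null set.
\end{itemize}
\end{thm}

\section{Weighted estimates of the generalized Beurling--Ahlfors operator}\label{s3}

Throughout this section we take Theorem~\ref{trunc} for granted.

\subsection{Two facts about Green averages}
The first fact is qualitative, and its constants do not enter our estimates.

\begin{lm}\label{compare}
Let $u\in A_1$ and $w=u^{1-p}$. Then $w$ is locally bounded, and $\cM_wv\le C\,Mv$ for all $v\ge0$, with $C=C(n,p,u)$. Also, $Mv\le C_n\cM v$.
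\end{lm}

\begin{proof}
The $A_1$ condition gives $w\le C\langle u\rangle_B^{1-p}$ a.e.\ on every ball $B$. Fix $x\in D$ and extend $G=G_D(x,\cdot)$ by zero, so that $G$ is subharmonic in $\R^n\setminus\{x\}$. Put
$$
R_j=\{2^j\le|y-x|<2^{j+1}\},\qquad R_j^*=R_{j-1}\cup R_j\cup R_{j+1},
$$
and let $B$ be the ball with center $x$ and radius $2^{j+2}$. The supremum of a nonnegative subharmonic function on a ball is controlled by its $L^s$ mean on the double ball, for any $s>0$ \cite[Theorem 9.20]{GT}. With $s=1/p$, this and H\"older's inequality give
$$
\sup_{R_j}G\le C\langle G^{1/p}\rangle_{R_j^*}^p\le C\langle Gw\rangle_{R_j^*}\langle u\rangle_B^{p-1}.
$$
So $Gw\le C\langle Gw\rangle_{R_j^*}$ a.e.\ on $R_j$, and $\int_{R_j}Gvw\le C\,Mv(x)\int_{R_j^*}Gw$. Summing over $j$ proves the bound for $\cM_wv$.

For the last claim, let $D$ be the ball with center $x$ and radius $2t$. Then $G_D(x,y)\ge c_nt^{-n}\int_DG_D(x,\cdot)$ for $|y-x|<t$.
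\end{proof}

The second fact is a reverse H\"older inequality. Its constant is the one found on the real line by Bojarski, Sbordone and Wik \cite{BSW}.

\begin{lm}\label{RH}
Let $w$ be a locally bounded weight, and let $v$ be a weight with $[v]_{G,w}\le Q$, where $Q>1$. Put $r=1+\frac1{q(Q-1)}$. Then $\cM_w(v^r)\le pQ\,v^r$ a.e.
\end{lm}

\begin{proof}
Fix $x$ such that $a:=v(x)\in(0,\infty)$ and $\cM_wv(x)\le Qa$. Fix $D\ni x$, and let $\mu$ be the probability measure on $D$ proportional to $G_D(x,y)w(y)\,dy$.

For $s\ge a$, apply Theorem~\ref{trunc} to $\phi=\min\{vw,N\}\one_{B_N}$ and $h=Qsw+1/N$. Then $\Omega\subset\{\cM_wv>Qs\}$. Hence $x\notin\Omega$, and $\Omega\subset\{v>s\}$ up to a null set. By (i) and (ii),
$$
\int_{D\cap\{v>s\}}G_D(x,y)(\phi-h)\,dy\le0 .
$$
Letting $N\to\infty$, we get $\int_{\{v>s\}}(v-Qs)\,d\mu\le0$.

Put $\kappa=Q-1$ and $\Psi(s)=\int(v-s)_+\,d\mu<\infty$. The last inequality says that $\Psi(s)\le\kappa s\,\mu(v>s)$ for $s\ge a$. Since $\Psi'(s)=-\mu(v>s)$ for a.e.\ $s$, the function $s^{1/\kappa}\Psi(s)$ is nonincreasing on $[a,\infty)$. Also $\Psi(a)\le\kappa a$. Therefore $\Psi(s)\le\kappa a(a/s)^{1/\kappa}$ for $s\ge a$. By Taylor's formula,
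$$
v^r\le a^r+ra^{r-1}(v-a)_++r(r-1)\int_a^\infty s^{r-2}(v-s)_+\,ds .
$$
Integrate against $\mu$ and use $(r-1)\kappa=1/q$ and $1+p/q=p$:
$$
\int v^r\,d\mu\le a^r\big(1+r\kappa+r(r-1)\kappa^2p\big)=a^r(1+pr\kappa)=pQ\,a^r.\qedhere
$$
\end{proof}

\subsection{Burkholder's function}
For $a,b\ge0$ put
$$
U(a,b):=\big(b-(p^*-1)a\big)(a+b)^{q-1},\qquad m_0:=(p-1)(p^*/p)^q .
$$
This is Burkholder's function \cite{Bu} for the exponent $q$. We need its tangent inequality at every ratio $b/a\ge p^*-1$.

\begin{lm}\label{elem}
We have $U(a,b)\ge-m_0a^q$. For every $C\ge p^*-1$ there is $c>0$ such that
\begin{equation}\label{tangent}
U(a,b)-U(1,C)\,a^q\ge c\,(b^q-C^qa^q)\qquad(a,b\ge0).
\end{equation}
\end{lm}

\begin{proof}
By homogeneity and continuity we may take $a=1$. With $b_0=(q-2)_+$,
$$
\partial_bU(1,b)=q(b-b_0)(1+b)^{q-2}.
$$
So the minimum is $U(1,b_0)$. This is $-(p-1)$ if $q\le2$ and $-(q-1)^{q-1}$ if $q\ge2$, which is $-m_0$ in both cases.

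The derivative of $U(1,b)$ with respect to $b^q$ is $(1-b_0s)(1+s)^{q-2}$, where $s=1/b$. This is nonincreasing in $s$. That is clear for $q\le2$, and for $q>2$ its derivative is $-(q-1)(q-2)s(1+s)^{q-3}$. Thus $U(1,b)$ is a convex function of $b^q$. Its slope at $b=C$ is positive because $C>b_0$. Now \eqref{tangent} is the tangent line inequality.
\end{proof}

The next lemma is the unweighted case. In the plane it is due to \cite{Ag}. We include a proof for forms, since it follows quickly from Theorem~\ref{trunc}. The function $L_\lambda$ below is due to Burkholder and \v Sver\'ak, and the passage from $L_\lambda$ to $U$ is that of Baernstein and Montgomery-Smith \cite{BM}.

\begin{lm}\label{burk}
For every test form $f$ we have $\int_{\R^n}U(|f|,|\cS f|)\le0$.
\end{lm}

\begin{proof}
For $\lambda>0$ define the continuous function
$$
L_\lambda(a,b)=\begin{cases}a^2-b^2,&a+b\le\lambda,\\2\lambda a-\lambda^2,&a+b>\lambda.\end{cases}
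$$
The first expression minus the second is $(\lambda-a)^2-b^2$. Hence $L_\lambda\ge2\lambda a-\lambda^2$ everywhere, and $L_\lambda\ge a^2-b^2$ when $a\le\lambda$.

Apply Theorem~\ref{trunc} with $\phi=|f|$, $h=\lambda$ and exponent $2$. By (iii) and (i),
$$
\int_\Omega|\tilde f|^2\le\lambda\int_\Omega|f|=\int_\Omega(2\lambda|f|-\lambda^2).
$$
By (S1), $\int_{\Omega^c}|\cS f|^2\le\int|\tilde f|^2=\int_{\Omega^c}|f|^2+\int_\Omega|\tilde f|^2$. Since $|f|\le\lambda$ outside $\Omega$,
$$
\int L_\lambda(|f|,|\cS f|)\ge\int_{\Omega^c}\big(|f|^2-|\cS f|^2\big)+\int_\Omega(2\lambda|f|-\lambda^2)\ge0 .
$$
We have $|L_\lambda|\le2(a+b)\min\{a+b,\lambda\}$, so this inequality extends to all $f\in L^2$. Applying it to $\cS f$ gives $\int L_\lambda(|\cS f|,|f|)\ge0$ as well.

For $q\ne2$, direct integration gives
$$
\int_0^\infty\Big(L_\lambda(a,b)-\one_{\{q>2\}}(a^2-b^2)\Big)\lambda^{q-3}\,d\lambda=\frac{2\,\big(a-(q-1)b\big)(a+b)^{q-1}}{q(q-1)(2-q)},
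$$
and the integral of the absolute value is at most $C_q(a+b)^q$. Take $(a,b)=(|f|,|\cS f|)$ if $q<2$, and $(a,b)=(|\cS f|,|f|)$ if $q>2$. In both cases the right-hand side is a negative multiple of $U(|f|,|\cS f|)$. Integrating over $\R^n$ and using (S1) proves the lemma. For $q=2$ the lemma is (S1) itself.
\end{proof}

\subsection{Inserting a weight}
The following proposition is the central step. It inserts the factor $v^{1-q}$ into a homogeneous inequality, at an explicit cost.

\begin{prop}\label{insert}
Let $w,v,Q$ be as in Lemma~\ref{RH}, and let $h\ge w$ be locally bounded with $\inf h>0$. Let $\Phi$ be continuous on $[0,\infty)^2$ and homogeneous of degree $q$, with $\Phi(a,b)\ge-ma^q$ for some $m\ge0$. Suppose that
\begin{equation}\label{hyp}
\int\Phi(|g|,|\cS g|)\,h^{1-q}\le0\qquad\text{for all test forms }g .
\end{equation}
Let $f$ be a test form such that $v$ and $w$ lie between two positive constants on $\{f\ne0\}$. Then
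$$
\int\Phi(|f|,|\cS f|)\,(vh)^{1-q}\le m\,qp^{q-1}(Q-1)Q^{q-1}\int|f|^q(vw)^{1-q}.
$$
\end{prop}

\begin{proof}
Let $r$ be as in Lemma~\ref{RH}, and put $V=pQv^r$. For $\lambda>0$, apply Theorem~\ref{trunc} to $\phi=v^rw\one_{\{f\ne0\}}$, with $\lambda h$ in place of $h$. Since $h\ge w$, Lemma~\ref{RH} gives, up to a null set,
$$
\Omega\subset\{\cM_w(v^r)>\lambda\}\subset\{V>\lambda\}.
$$
Apply \eqref{hyp} to $\tilde f$. On $\{V\le\lambda\}$ the pair $(\tilde f,\cS\tilde f)$ equals $(f,\cS f)$. On $\{V>\lambda\}$ use the lower bound for $\Phi$, and then (iii). We obtain
\begin{align*}
\int_{\{V\le\lambda\}}\Phi(|f|,|\cS f|)\,h^{1-q}&\le m\int_{\{V>\lambda\}}|\tilde f|^qh^{1-q}\\
&\le m\lambda^{q-1}\int_{\{V>\lambda\}}|f|^q(v^rw)^{1-q}.
\end{align*}

Put $\delta=(q-1)/r$, multiply by $\delta\lambda^{-\delta-1}$, and integrate over $\lambda>0$. The order of integration may be changed, because $\Phi+m|f|^q\ge0$ and $|f|^q(vh)^{1-q}$ is integrable. The result is
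$$
\int\Phi(|f|,|\cS f|)\,V^{-\delta}h^{1-q}\le\frac{m\delta}{q-1-\delta}\int|f|^qV^{q-1-\delta}(v^rw)^{1-q}.
$$
Here $V^{-\delta}=(pQ)^{-\delta}v^{1-q}$ and $V^{q-1}(v^r)^{1-q}=(pQ)^{q-1}$. Also $\delta/(q-1-\delta)=1/(r-1)=q(Q-1)$. Substituting these gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call the $A_1$ weight $v$, let $Q>[v]_G$, and put $C=p^*Q-1$. By Lemmas~\ref{elem} and~\ref{burk}, Proposition~\ref{insert} applies with $w=h=1$, $\Phi=U$ and $m=m_0$. Since $(p-1)q=p$, its constant is
$$
m_0\,qp^{q-1}(Q-1)Q^{q-1}=(p^*)^q(Q-1)Q^{q-1}=U(1,C).
$$
Thus, for the forms $f$ allowed there,
$$
\int\Big(U(|f|,|\cS f|)-U(1,C)|f|^q\Big)v^{1-q}\le0 .
$$
By \eqref{tangent}, $\int|\cS f|^qv^{1-q}\le C^q\int|f|^qv^{1-q}$. Duality gives $\norm{\cS}_{p,v}\le C$, and we let $Q$ decrease to $[v]_G$. This proves the first estimate for every exponent. The second follows, since $\norm{\cS}_{p,v^{1-p}}=\norm{\cS}_{q,v}$ by \eqref{dual}.
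\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ap}]
Put $w=u^{1-p}$ and $C=p^*[u]_G-1$. Lemma~\ref{compare} shows that $[v]_{G,w}<\infty$. By Theorem~\ref{main}, $\norm{\cS}_{p,w}\le C$ and $\norm{\cS}_{p,1}\le C$. Adding these two inequalities gives $\norm{\cS}_{p,w+\eps}\le C$ for every $\eps>0$.

By \eqref{dual}, condition \eqref{hyp} holds with $h=w+\eps$ and $\Phi=b^q-C^qa^q$. For $Q>[v]_{G,w}$, Proposition~\ref{insert} with $m=C^q$ yields
$$
\int|\cS f|^q\big(v(w+\eps)\big)^{1-q}\le C^qK_p(Q)^q\int|f|^q(vw)^{1-q}.
$$
Let $\eps\to0$, use duality, and let $Q$ decrease to $[v]_{G,w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $f$ be a test form such that $w$ is bounded on $\{f\ne0\}$. For $\lambda>0$, apply Theorem~\ref{trunc} to
$$
\phi=\Big(\frac{w^r}r+\frac\lambda{r'}\Big)\one_{\{f\ne0\}},\qquad h=\lambda .
$$
Since $\cM\phi\le W^r/r+\lambda/r'$, we have $\Omega\subset\{W^r>\lambda\}$. The unweighted case of Theorem~\ref{main}, and (iii) with $E=\R^n$, give
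$$
\int_{\{W^r\le\lambda\}}|\cS f|^q\le(p^*-1)^q\int|\tilde f|^q\le(p^*-1)^q\int|f|^q\Big(\frac{w^r}{r\lambda}+\frac1{r'}\Big)^{1-q}.
$$
Integrate against $\delta\lambda^{-\delta-1}d\lambda$ with $\delta=(q-1)/r$. On the right, the substitution $t=r'w^r/(r\lambda)$ produces a Beta integral, and we get
$$
\int|\cS f|^qW^{1-q}\le(p^*-1)^q\big(r^{1/r}(r')^{1/r'}\big)^{q-1}\,\frac{\Gamma(1+\delta)\Gamma(q-1-\delta)}{\Gamma(q-1)}\int|f|^qw^{1-q}.
$$
The quotient of Gamma functions equals $r'\,\Gamma(1+\delta)\Gamma(q-\delta)/\Gamma(q)$. This is at most $r'$, because $\Gamma$ is logarithmically convex and $\Gamma(1)=1$. Duality finishes the proof.
\end{proof}

\subsection{Extremal weights}
The examples are weighted versions of Lehto's radial ones.

\begin{proof}[Proof of Theorem~\ref{sharp} and Corollary~\ref{even}]
Let $d\le n$ be a positive even integer. Write $x=(x',x'')$ with $x'\in\R^d$, and put
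$$
w(x)=|x'|^{-d\gamma},\qquad\gamma=1-1/Q .
$$
We need $d=2$ for the theorem, and $d=n$, $Q=n/(n-a)$ for the corollary.

\emph{The characteristic.} Fix $x$ with $b=|x'|>0$. Let $w_N=\min\{w,N\}$, and let $\lambda$ be the mean of $w_N$ over the ball $B_b\subset\R^d$. Then $\lambda\le Qw(x)$. As $w_N$ is radially nonincreasing, \eqref{radial} applies to $g=(w_N-\lambda)\one_{B_b}$, and $g\ge w_N-\lambda$ on $\R^d$. The function $\rho(y)=P_g(y')$ is nonnegative and vanishes at $x$. So \eqref{green} gives $\int_DG_D(x,y)(w_N-\lambda)\,dy\le0$ for every $D\ni x$. Letting $N\to\infty$ proves $[w]_G\le Q$.

\emph{Radial forms.} Suppose first that $n=d$, and let $e=e_1\wedge\dots\wedge e_{d/2}$. Each $\sigma_{jj}e$ equals $\pm e$, with each sign occurring $d/2$ times. Hence $\sum_j\sigma_{jj}e=0$.

Let $F$ be bounded with compact support in $(0,\infty)$, and put $f(x)=F(|x|^d)e$ and $HF(t)=\frac1t\int_0^tF$. The radial solution of $\Delta u=F(|x|^d)$ has Hessian
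$$
\partial_i\partial_ju=(F-HF)(|x|^d)\,\frac{x_ix_j}{|x|^2}+\frac{\delta_{ij}}d\,HF(|x|^d).
$$
This belongs to $L^2$, so $\cS f=\sum\partial_i\partial_ju\;\sigma_{ij}e$. Since $\sigma(x/|x|)$ is unitary,
\begin{equation}\label{hardy}
|\cS f(x)|=|HF-F|(|x|^d).
\end{equation}

Take $F(t)=t^{-\alpha}\one_{(\eta,1)}(t)$ with $\alpha=1-1/(pQ)$. In the variable $t=|x|^d$ we have $w^{1-q}=t^{\gamma(q-1)}$, and $\alpha q-\gamma(q-1)=1$. On $(\eta,1)$,
$$
HF-F=t^{-\alpha}\big(pQ-1-pQ(\eta/t)^{1-\alpha}\big).
$$
Up to a common constant factor, $\int|f|^qw^{1-q}$ is therefore $\log(1/\eta)$, while $\int|\cS f|^qw^{1-q}$ is at least $(pQ-1)^q\log(1/\eta)-O(1)$. Letting $\eta\to0$ and using \eqref{dual}, we find
\begin{equation}\label{lower}
\norm{\cS_{d/2}}_{p,w}\ge pQ-1\qquad(1<p<\infty).
\end{equation}
Together with Theorem~\ref{main}, this proves Corollary~\ref{even}.

\emph{Other degrees and dimensions.} Let $d=2<n$, and consider any weight depending only on $x'$. Given a planar test $1$-form $f_0$ and a nonzero $\chi\in C_c^\infty(\R^{n-2})$, apply $\cS_k$ to
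$$
\chi(\eps x'')\,f_0(x')\wedge e_3\wedge\dots\wedge e_{k+1}.
$$
Rescaling $x''$ removes $\eps$ from this form, leaves the weight unchanged, and evaluates the symbol at $(\xi',\eps\xi'')$. By Plancherel's theorem, the rescaled outputs converge in $L^2$, as $\eps\to0$, to $\chi(x'')(\cS_1f_0)(x')\wedge e_3\wedge\dots\wedge e_{k+1}$. By Fatou's lemma, the weighted norm of $\cS_k$ on $\R^n$ is at least that of $\cS_1$ on $\R^2$.

Thus \eqref{lower} holds for $\cS_k$. For $p\ge2$, Theorem~\ref{main} gives
$$
pQ-1\le\norm{\cS_k}_{p,w}\le p[w]_G-1\le pQ-1 .
$$
So equality holds throughout, and $[w]_G=Q$. The statement for $p\le2$ follows from \eqref{dual}.

\emph{Proof of \eqref{low}.} By the previous step we may take $n=d=2$. Put
$$
J_N=\bigcup_{j\ge0}\Big[\frac jN,\frac{j+1/q}N\Big).
$$
Let $w(x)=1$ if $|x|^2\in J_N$, and $w(x)=Q$ otherwise. Clearly $[w]_G\le Q$. Take $F(t)=t^{-1/p}\one_{(\eta,1)\cap J_N}(t)$. As $N\to\infty$, the function $HF$ tends to $t^{-1/p}(1-(\eta/t)^{1/q})$ uniformly on $(\eta,1)$. Therefore
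$$
\int F^p\to\frac1q\log\frac1\eta,\qquad
Q\int_{(\eta,1)\setminus J_N}(HF)^p\to\frac Qp\Big(\log\frac1\eta+O(1)\Big).
$$
By \eqref{hardy}, letting $\eta\to0$ shows that the $p$-th power of the supremum in \eqref{low} is at least $Qq/p=Q/(p-1)$. The last assertion of the theorem holds because $((p-1)/Q)^{1/q}\to1$ as $p\to1$.
\end{proof}

\section{The obstacle problem proof of Theorem~\ref{trunc}}\label{s4}

The set $\Omega$ will be the positivity set of the following function.

\begin{lm}\label{obstacle}
Let $\phi$ and $h$ be as in Theorem~\ref{trunc}. There is a compactly supported $\rho\ge0$, belonging to $W^{2,s}(\R^n)$ for all $s<\infty$, such that
$$
-\Delta\rho=(\phi-h)\one_{\{\rho>0\}},\qquad\phi\le h\ \text{ a.e.\ on }\{\rho=0\}.
$$
\end{lm}

We construct $\rho$ in Section~\ref{s4.1}, after showing how it yields the theorem.

\begin{proof}[Proof of Theorem~\ref{trunc}]
The function $\rho$ is continuous, and \eqref{green} reads
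\begin{equation}\label{g2}
\int_{D\cap\{\rho>0\}}G_D(x,y)(\phi-h)\,dy=\rho(x)-\int_{\partial D}\rho\,d\omega_D^x .
\end{equation}
If $\rho(x)=0$, the right-hand side is nonpositive. Since $\phi\le h$ on $\{\rho=0\}$, it follows that $x\notin\Omega$.

If $\rho(x)>0$, choose a smooth open set which contains the compact set $\{\rho\ge\rho(x)\}$ and whose closure lies in $\{\rho>0\}$. Let $D$ be its component containing $x$. Then $\rho<\rho(x)$ on $\partial D$, so $x\in\Omega$ by \eqref{g2}.

Thus $\Omega=\{\rho>0\}$. Now (ii) follows from \eqref{g2}, and (i) from Lemma~\ref{obstacle} and $\int\Delta\rho=0$.

To prove (iii), fix a ball $B\supset\overline\Omega$. For $0<\eta<1$ consider the potential
$$
V:=\frac h{\rho+\eta},
$$
which is positive and bounded on $B$. For bounded $g$, let $Tg\in W_0^{1,2}(B)$ solve $(V-\Delta)Tg=g$. The operator $T$ has a nonnegative kernel, and it acts on forms componentwise. It has two properties:
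\begin{equation}\label{T}
T(\phi\one_\Omega)\le\rho+\eta,\qquad\int_BV\,Tg\le\int_Bg\quad\text{for }g\ge0 .
\end{equation}
The first follows from the maximum principle, since
$$
(V-\Delta)(\rho+\eta)=h+(\phi-h)\one_\Omega\ge\phi\one_\Omega .
$$
For the second, $Tg\in C^1(\overline B)$ is nonnegative and vanishes on $\partial B$. Its outer normal derivative is therefore nonpositive, so $\int_B\Delta Tg\le0$.

Put $u_\eta=T(f\one_\Omega)$ and $g=|f|^q\phi^{1-q}\one_\Omega$, which is bounded. By \eqref{T} and H\"older's inequality for the kernel of $T$,
$$
|u_\eta|\le N(\rho+\eta),\qquad|u_\eta|^q\le\big(T(\phi\one_\Omega)\big)^{q-1}Tg\le(\rho+\eta)^{q-1}Tg .
$$
The second estimate says that $|Vu_\eta|^qh^{1-q}\le V\,Tg$. By \eqref{T},
\begin{equation}\label{est}
\int_B|Vu_\eta|^qh^{1-q}\le\int_\Omega|f|^q\phi^{1-q}.
\end{equation}
The first estimate gives $|Vu_\eta|\le Nh$. So $\Delta u_\eta=Vu_\eta-f\one_\Omega$ is bounded on $B$, uniformly in $\eta$.

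Fix $s>\max\{n,q\}$. Along a sequence $\eta\to0$, the forms $u_\eta$ converge weakly in $W^{2,s}(B;\Lambda)$, and uniformly, to some $u$. The limit satisfies $|u|\le N\rho$, and $\Delta u$ is bounded. In particular $u=0$ outside $\Omega$, so $u$ extends by zero to an element of $W^{2,2}(\R^n;\Lambda)$.

Define $\tilde f=f+\Delta u$. This is a test form. By (S2), $\tilde f=f$ and $\cS\tilde f=\cS f$ a.e.\ outside $\Omega$. On $\Omega$, the form $\tilde f$ is the weak limit of $Vu_\eta$. Hence \eqref{est} and weak lower semicontinuity give the inequality in (iii) for $E=\Omega$. Outside $\Omega$ we have $\phi\le h$, so $|\tilde f|^qh^{1-q}\le|f|^q\phi^{1-q}$ a.e.\ there. This gives the inequality for every larger $E$.
\end{proof}

\subsection{Construction of the obstacle function: proof of Lemma~\ref{obstacle}}\label{s4.1}
This is the standard construction of partial balayage; compare \cite{GS}. Let $\eps=\inf h$. Choose $N>\eps$ and $a>0$ with $\phi\le N\one_{B_a}$, and define $b>a$ by $\eps|B_b|=N|B_a|$. On $B=B_{b+1}$, let $\rho$ minimize
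$$
\int_B\Big(\frac12|\nabla\rho|^2-(\phi-h)\rho\Big)
$$
among the nonnegative functions in $W_0^{1,2}(B)$.

Since $\phi-h$ is bounded on $B$, the regularity theory of the obstacle problem \cite[Chapter IV]{KS} applies. It states that $\rho\in W^{2,s}(B)$ for all $s<\infty$, and that $-\Delta\rho\ge\phi-h$ a.e., with equality on $\{\rho>0\}$. As $\Delta\rho=0$ a.e.\ on $\{\rho=0\}$, both assertions of the lemma hold in $B$.

It remains to keep the support away from $\partial B$. Formula \eqref{radial} applies to $g=N\one_{B_a}-\eps\one_{B_b}$. On the set $\{\rho>P_g\}$ we have $\rho>0$, so
$$
-\Delta\rho=\phi-h\le g=-\Delta P_g .
$$
By the maximum principle this set is empty. Hence $\rho$ vanishes outside $B_b$, and we extend it by zero to $\R^n$. Outside $B$ we have $\phi=0<h$. This proves Lemma~\ref{obstacle}, and with it Theorem~\ref{trunc}.\qed

\section{Conclusion}\label{s5}

For all $n\ge2$, $1<p<\infty$ and $Q\ge1$ we have proved
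$$
\max_{[w]_G\le Q}\ \max\big\{\norm{\cS}_{p,w},\ \norm{\cS}_{p,w^{1-p}}\big\}=p^*Q-1 .
$$
The estimates \eqref{e1} of \cite{BL,PSW,Hy}, and their optimal form $C(n)=1$, are contained in the case $Q=1$. The constant is the same for all dimensions and for all degrees $1\le k\le n-1$.

Two questions are not settled here. The first is the exact value of $\sup_{[w]_G\le Q}\norm{\cS}_{p,w}$, taken by itself, when $1<p<2$ and $Q>1$. Our results place it between
$$
\max\Big\{pQ-1,\ q-1,\ \Big(\frac Q{p-1}\Big)^{1/p}\Big\}\qquad\text{and}\qquad qQ-1 .
$$
These bounds agree asymptotically as $p\to1$, as $p\to2$ and as $Q\to1$. We do not claim that the upper bound is attained in between.

The second is the exact constant for general $A_p$ weights. Theorems~\ref{Ap} and~\ref{two} are dimension-free and reduce to $p^*-1$ in their limiting cases, but we do not claim that they are optimal. Our truncation follows the level sets of a single maximal function. An exact $A_p$ theorem would seem to require a way of treating the two Jones factors at once.

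\end{document}
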